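\documentclass{article}
\usepackage{fullpage,bm,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{A Short Proof of Recovery Guarantees for Total Variation Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Cai and Xu that total variation (TV) minimization recovers every signal in $\mathbb{R}^N$ with a $K$-sparse gradient from $O(\sqrt{NK}\ln N)$ Gaussian measurements. The proof writes a vector of small total variation as an average of integer vectors, and takes one union bound over those integer vectors. It uses no wavelets, Gaussian widths or $\epsilon$-nets, and quotes no theorem. It gives the slightly better bound $O(\sqrt{NK}\ln(eN/K))$, so the linear growth of the recoverable sparsity and the stability of the recovery, which Cai and Xu prove by a separate argument, follow at once. We also give a direct proof of their lower bound, and a second short argument, based on Gordon's theorem, that removes the logarithm from the upper bound.
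\end{abstract}

\section{Introduction}
Compressed sensing recovers a structured signal $\bm{x}\in\mathbb{R}^N$ from $M<N$ linear measurements $\bm{y}=A\bm{x}$. When $\bm{x}$ has $K$ nonzero entries and $A$ is Gaussian, $\ell_1$ minimization succeeds with $M$ of order $K\ln(eN/K)$ \cite{CRT,Donoho,FR}. Many signals are instead piecewise constant, so that the sparse vector is the gradient $D\bm{x}$, where $[D\bm{x}]_i=x_{i+1}-x_i$ for $1\le i\le N-1$. The standard recovery method is then TV minimization,
\begin{equation}\label{eq:TV}
\min_{\bm{x}}\|D\bm{x}\|_1\quad\text{subject to}\quad A\bm{x}=\bm{y},
\end{equation}
or, for measurements with noise of size at most $\epsilon$,
\begin{equation}\label{eq:TVnoise}
\min_{\bm{x}}\|D\bm{x}\|_1\quad\text{subject to}\quad\|A\bm{x}-\bm{y}\|_2\le\epsilon.
\end{equation}

Needell and Ward \cite{NW2,NWd} proved recovery guarantees for signals in two or more dimensions. The one-dimensional Gaussian case is due to Cai and Xu \cite{CX}. They showed that $M\ge C\sqrt{NK}\ln N$ measurements suffice for all signals with $K$-sparse gradient simultaneously. Their proof estimates a Gaussian width level by level in the Haar basis, and then applies Gordon's ``escape through the mesh'' theorem \cite{Gordon}. This bound says nothing when $K$ is proportional to $N$. For that regime they gave another proof, built on an $\epsilon$-net and a large deviation estimate, and derived stability from it. They also showed that order $\sqrt{NK}$ measurements are necessary. Later, Krahmer, Kruschel and Sandbichler \cite{KKS} extended the upper bound to subgaussian matrices, starting from the same width estimate. Genzel, M\"arz and Seidel \cite{GMS} showed that far fewer measurements suffice for a fixed signal with well separated jumps.

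In this paper, we obtain both upper bounds of \cite{CX}, and stability, from one elementary observation. Write a vector as the difference of two nondecreasing vectors, add the same number $t\in[0,1)$ to all their entries, and round down. The resulting integer vectors are close to each other, have small total variation, and average \emph{exactly} to the original vector. There is thus no approximation error to control, and it is enough that $A$ roughly preserves the lengths of finitely many integer vectors.

The ingredients have precedents. The reduction to vectors with $\|D\bm{z}\|_1\le C\sqrt K\|\bm{z}\|_2$ is that of \cite{CX}. A union bound over a finite set is how Baraniuk, Davenport, DeVore and Wakin \cite{BDDW} prove the restricted isometry property. Rudelson and Zhou \cite{RZ} pass from sparse vectors to an $\ell_1$ cone through a convex hull, which is the closest argument we know to ours. Random rounding to a lattice is used to build nets by Klartag and Livshyts \cite{KL}, and rounding cumulative sums with one common shift is Madow's systematic sampling \cite{Madow}. We have not seen these ideas applied to \eqref{eq:TV}.

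The paper is arranged as follows. Section \ref{sec:1d} states the main theorem, whose entire proof is in Sections \ref{sec:cond} and \ref{sec:round}. Section \ref{sec:linear} specializes it to the linear regime, and Section \ref{sec:nolog} removes the logarithm by an independent argument. Section \ref{sec:lower} proves the lower bound, Section \ref{sec:multi} treats multidimensional signals, and Section \ref{sec:conclusion} concludes.

\section{Recovery of One-dimensional Signals}\label{sec:1d}
In this section, we prove the main theorem. Throughout, $N\ge2$ and $1\le K\le N$ are integers, and $\K$ is a subset of $\{1,\ldots,N-1\}$. A matrix or vector is called \emph{Gaussian} if its entries are independent $\mathcal{N}(0,1)$ variables. We write $\sigma_K(\bm{x})=\min_{|\K|\le K}\|(D\bm{x})_{\K^c}\|_1$.

\begin{theorem}\label{thm:main}
Let $A$ be an $M\times N$ Gaussian matrix with
$$
M\ge 2000\sqrt{NK}\,\ln(eN/K).
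$$
With probability at least $1-2e^{-M/10}$, all of the following hold.
\begin{itemize}
\item[(i)] (Null space condition.) If $A\bm{z}=\bm{0}$, $\bm{z}\ne\bm{0}$ and $|\K|\le K$, then $\|(D\bm{z})_{\K}\|_1<\|(D\bm{z})_{\K^c}\|_1$.
\item[(ii)] (Exact recovery.) Every $\bm{x}$ whose gradient has at most $K$ nonzero entries is the unique solution of \eqref{eq:TV} with $\bm{y}=A\bm{x}$.
\item[(iii)] (Stability.) For all $\bm{x},\bm{y},\epsilon$ with $\|A\bm{x}-\bm{y}\|_2\le\epsilon$, every solution $\hat{\bm{x}}$ of \eqref{eq:TVnoise} satisfies
$$
\|\hat{\bm{x}}-\bm{x}\|_2\le\max\left\{\frac{2\sigma_K(\bm{x})}{\sqrt K},\ \frac{8\epsilon}{\sqrt M}\right\}.
$$
\end{itemize}
\end{theorem}

Since $\ln(eN/K)\le3\ln N$, this contains the guarantee of \cite{CX} for $M\ge C\sqrt{NK}\ln N$.

\subsection{A Sufficient Condition for Recovery}\label{sec:cond}
We first reduce (i)--(iii) to one inequality. This step is standard.

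\begin{theorem}\label{thm:cond}
Statements (i)--(iii) hold for every $M\times N$ matrix $A$ such that
\begin{equation}\label{eq:cond}
\|A\bm{z}\|_2\ge\tfrac14\sqrt M\,\|\bm{z}\|_2\qquad\text{whenever}\qquad\|D\bm{z}\|_1\le5\sqrt K\,\|\bm{z}\|_2.
\end{equation}
\end{theorem}

\begin{proof}
For every $\bm{z}$ and every $|\K|\le K$,
\begin{equation}\label{eq:CS}
\|(D\bm{z})_{\K}\|_1\le\sqrt K\|D\bm{z}\|_2\le2\sqrt K\|\bm{z}\|_2.
\end{equation}
By \eqref{eq:cond}, a nonzero null vector has $\|D\bm{z}\|_1>5\sqrt K\|\bm{z}\|_2$. This gives (i).

Next let $\hat{\bm{x}}$ be any feasible point of \eqref{eq:TVnoise} with $\|D\hat{\bm{x}}\|_1\le\|D\bm{x}\|_1$. Put $\bm{z}=\hat{\bm{x}}-\bm{x}$, and let $\K$ attain $\sigma=\sigma_K(\bm{x})$. The triangle inequality on $\K$ and on $\K^c$ gives
$$
\|(D\bm{x})_{\K}\|_1+\sigma\ge\|D\bm{x}+D\bm{z}\|_1\ge\|(D\bm{x})_{\K}\|_1-\|(D\bm{z})_{\K}\|_1+\|(D\bm{z})_{\K^c}\|_1-\sigma.
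$$
With \eqref{eq:CS}, this yields $\|D\bm{z}\|_1\le4\sqrt K\|\bm{z}\|_2+2\sigma$. So either $\|\bm{z}\|_2\le2\sigma/\sqrt K$, or \eqref{eq:cond} applies and $\|\bm{z}\|_2\le4\|A\bm{z}\|_2/\sqrt M\le8\epsilon/\sqrt M$. This proves (iii), and the case $\sigma=\epsilon=0$ is (ii).
\end{proof}

\subsection{Recovery Thresholds via Rounding}\label{sec:round}
In this subsection, we verify \eqref{eq:cond}. Define the norm $\|\bm{z}\|_V=|z_1|+\|D\bm{z}\|_1$ and the finite set
$$
\Lambda=\{\bm{p}\in\mathbb{Z}^N:\|\bm{p}\|_V\le100\sqrt{NK}\}.
$$

\begin{theorem}\label{thm:round}
An $M\times N$ matrix $A$ satisfies \eqref{eq:cond} provided that
\begin{equation}\label{eq:JL}
\tfrac12\sqrt M\,\|\bm{p}\|_2\le\|A\bm{p}\|_2\le\tfrac32\sqrt M\,\|\bm{p}\|_2\qquad\text{for all }\bm{p}\in\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
Let $\bm{z}\ne\bm{0}$ satisfy $\|D\bm{z}\|_1\le5\sqrt K\|\bm{z}\|_2$, and rescale it so that $\|\bm{z}\|_2=8\sqrt N$. Then $\|\bm{z}\|_V\le8\sqrt N(1+5\sqrt K)\le48\sqrt{NK}$. Let $\bm{u}$ and $\bm{v}$ be the cumulative sums of the positive and the negative parts of $(z_1,z_2-z_1,\ldots,z_N-z_{N-1})$. They are nonnegative and nondecreasing, with $\bm{z}=\bm{u}-\bm{v}$ and $u_N+v_N=\|\bm{z}\|_V$. For $0\le t<1$, define, entry by entry,
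$$
\bm{p}_t=\lfloor\bm{u}+t\rfloor-\lfloor\bm{v}+t\rfloor.
$$
These integer vectors have three properties.
\begin{itemize}
\item They average to $\bm{z}$, because $\int_0^1\lfloor a+t\rfloor\,dt=a$ for every real $a$.
\item Each entry of $\bm{z}-\bm{p}_0$ or of $\bm{p}_t-\bm{p}_0$ is a difference of two numbers in $[0,1]$. Hence $\|\bm{p}_0\|_2\ge7\sqrt N$ and $\|\bm{p}_t-\bm{p}_0\|_2\le\sqrt N$.
\item The $V$-norm of a nonnegative nondecreasing vector is its last entry, so $\|\bm{p}_t\|_V\le u_N+v_N+2\le50\sqrt{NK}$. Hence $\bm{p}_0$ and $\bm{p}_t-\bm{p}_0$ belong to $\Lambda$.
\end{itemize}
Applying $A$ to $\bm{z}=\bm{p}_0+\int_0^1(\bm{p}_t-\bm{p}_0)\,dt$ and using \eqref{eq:JL}, we get
$$
\|A\bm{z}\|_2\ge\|A\bm{p}_0\|_2-\int_0^1\|A(\bm{p}_t-\bm{p}_0)\|_2\,dt\ge\left(\tfrac72-\tfrac32\right)\sqrt{MN}=\tfrac14\sqrt M\,\|\bm{z}\|_2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
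By Theorems \ref{thm:cond} and \ref{thm:round}, we only need \eqref{eq:JL}. Put $n=\lfloor100\sqrt{NK}\rfloor$. A vector $\bm{p}\in\Lambda$ is determined by the $N$ integers $p_1,p_2-p_1,\ldots,p_N-p_{N-1}$, whose absolute values sum to at most $n$. There are $\binom{N+n}{n}$ choices for the absolute values and at most $2^n$ for the signs. Since $N/n\le\frac1{99}\sqrt{N/K}$,
$$
|\Lambda|\le2^n\binom{N+n}{n}\le\bigl(2e(1+N/n)\bigr)^n\le(eN/K)^{2n}\le e^{M/10}.
$$
For fixed $\bm{p}\ne\bm{0}$, the variable $X=\|A\bm{p}\|_2^2/\|\bm{p}\|_2^2$ is chi-square with $M$ degrees of freedom, so $Ee^{sX}=(1-2s)^{-M/2}$ for $s<\frac12$. Markov's inequality with $s=\frac14$ and $s=-\frac12$ gives
$$
P(X>9M/4)+P(X<M/4)\le2^{M/2}e^{-9M/16}+2^{-M/2}e^{M/8}\le2e^{-M/5}.
$$
Therefore \eqref{eq:JL} fails with probability at most $2|\Lambda|e^{-M/5}\le2e^{-M/10}$.
\end{proof}

We remark that Gaussianity entered only through the tail bound for one fixed $\bm{p}$. With other constants, the proof applies to any random matrix for which that tail is $O(e^{-cM})$ uniformly in $\bm{p}$, such as a matrix of independent random signs \cite{Achlioptas}.

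\subsection{Gradient Sparsity Proportional to the Dimension}\label{sec:linear}
The results of \cite{CX} in the linear regime are now a special case.

\begin{theorem}\label{thm:linear}
For every $0<\alpha<1$ there is $\delta>0$ with the following property. Let $A$ be Gaussian, $N\to\infty$ and $M/N\to\alpha$. Then, with probability $1-e^{-\Omega(N)}$, statements (i)--(iii) hold for $K=\lfloor\delta N\rfloor$. In particular, the error in (iii) is at most $C_\alpha(\sigma_K(\bm{x})+\epsilon)/\sqrt N$, where $C_\alpha$ depends only on $\alpha$.
\end{theorem}

\begin{proof}
Choose $0<\delta<1$ with $2000\sqrt\delta\,\ln(e/\delta)<\alpha$. Theorem \ref{thm:main} then applies for all large $N$.
\end{proof}

On the same event, \eqref{eq:cond} gives $\|D\bm{z}\|_1\ge5\sqrt{\lfloor\delta N\rfloor}\,\|\bm{z}\|_2$ on the null space of $A$. This is the ``almost Euclidean property'' of \cite{CX}.

\subsection{Removing the Logarithm via a Small Ball Estimate}\label{sec:nolog}
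This subsection is not needed for the results above. It shows that, if one is willing to quote Gordon's theorem as in \cite{CX}, there is another short proof of \eqref{eq:cond} that gives the optimal order.

\begin{theorem}\label{thm:nolog}
Let $A$ be an $M\times N$ Gaussian matrix with $M\ge160\sqrt{NK}$. Then \eqref{eq:cond}, and hence (i)--(iii), hold with probability at least $1-e^{-M/32}$.
\end{theorem}

We quote two standard facts. Let $\mathcal{S}$ be a nonempty compact subset of the unit sphere of $\mathbb{R}^N$ and let $\bm{g}\in\mathbb{R}^N$ be Gaussian. Put $F(\bm{g})=\max_{\bm{z}\in\mathcal{S}}\langle\bm{g},\bm{z}\rangle$ and $w=EF(\bm{g})$. For every $t>0$,
\begin{align}
P\bigl(F(\bm{g})\le w-t\bigr)&\le e^{-t^2/2},\label{eq:conc}\\
P\Bigl(\min_{\bm{z}\in\mathcal{S}}\|A\bm{z}\|_2\le\tfrac{M}{\sqrt{M+1}}-w-t\Bigr)&\le e^{-t^2/2}.\label{eq:gordon}
\end{align}
The first is Gaussian concentration for the $1$-Lipschitz function $F$ \cite[Chapter 8]{FR}. The second is Gordon's theorem \cite{Gordon}, \cite[Theorem 9.21]{FR}.

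We bound $w$ by reading \eqref{eq:conc} backwards: if $F$ is small on an event that is not too rare, then $w$ is small. Lifshits and Setterqvist \cite[Section 4.1]{LS}, following Griffin and Kuelbs, use this idea to bound the energy of the Brownian taut string. A width bound of the same order also follows from the entropy estimates in \cite[Lemma B.1]{GLCS}. The event we use comes from the following discrete form of a classical small ball estimate.

\begin{theorem}\label{thm:smallball}
Let $W_k=g_1+\cdots+g_k$ and $\lambda>0$. Then $P(\max_{k\le N}|W_k|<\lambda)\ge e^{-\pi^2N/(8\lambda^2)}$.
\end{theorem}

\begin{proof}
Put $\theta=\pi/(2\lambda)$, and let $f(s)=\cos\theta s$ for $|s|<\lambda$ and $f(s)=0$ otherwise. Let $\varphi$ be the $\mathcal{N}(0,1)$ density. For $|s|<\lambda$,
$$
\int_\lambda^\infty\cos(\theta y)\,\varphi(y-s)\,dy=-\int_0^\infty\sin(\theta t)\,\varphi(t+\lambda-s)\,dt\le0,
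$$
because $\varphi(t+\lambda-s)$ decreases in $t$, so each positive half-period of the sine outweighs the next one. By symmetry, the integral over $y\le-\lambda$ is also nonpositive. Hence
$$
Ef(s+g_1)\ge E\cos\bigl(\theta(s+g_1)\bigr)=e^{-\theta^2/2}f(s)\qquad\text{for }|s|<\lambda.
$$
Starting from $f(0)=1$, induction on $k$ gives $E\bigl[f(W_k)\mathbf{1}\{\max_{j\le k}|W_j|<\lambda\}\bigr]\ge e^{-k\theta^2/2}$. Take $k=N$ and use $f\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nolog}]
Let $\mathcal{S}=\{\bm{z}:\|\bm{z}\|_2=1,\ \|D\bm{z}\|_1\le5\sqrt K\}$. Summation by parts gives
$$
\langle\bm{g},\bm{z}\rangle=W_Nz_N-\sum_{k<N}W_k[D\bm{z}]_k,
$$
so $F(\bm{g})\le6\lambda\sqrt K$ on the event of Theorem \ref{thm:smallball}. Comparing the probability of that event with \eqref{eq:conc}, we get
$$
w\le6\lambda\sqrt K+\frac{\pi\sqrt N}{2\lambda}\qquad\text{for every }\lambda>0.
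$$
The best $\lambda$ gives $w^2\le12\pi\sqrt{NK}$, so $w\le0.49\sqrt M$. Also $M/\sqrt{M+1}\ge0.99\sqrt M$, since $M\ge160$. Now apply \eqref{eq:gordon} with $t=\frac14\sqrt M$.
\end{proof}

\section{Lower Bound on the Number of Measurements}\label{sec:lower}
Cai and Xu \cite{CX} show that at least $\frac{\pi}{16}\sqrt{NK}-O(\sqrt N)$ Gaussian measurements are needed, using a phase transition theorem for convex cones. We keep their test signal and their use of constant blocks, but construct a competing signal directly. Let $\bm{a}\in\mathbb{R}^N$ have $a_i=(-1)^i$ for $i\le K$ and $a_i=0$ otherwise. For $K<N$, its gradient has $K$ nonzero entries and $\|D\bm{a}\|_1=2K-1$.

\begin{theorem}\label{thm:lower}
Let $2\le K\le N/3$, and let $A$ be an $M\times N$ Gaussian matrix with $1\le M\le\frac15\sqrt{NK}$. With probability at least $1-2e^{-\sqrt{NK}/360}$, no $\bm{x}$ with $\operatorname{sgn}(D\bm{x})=\operatorname{sgn}(D\bm{a})$ solves \eqref{eq:TV} for $\bm{y}=A\bm{x}$, and (i) fails.
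\end{theorem}

\begin{proof}
It is enough to find $\bm{b}$ with $A\bm{b}=A\bm{a}$ and $\|D\bm{b}\|_1<\|D\bm{a}\|_1$. Indeed, $\bm{x}+t(\bm{b}-\bm{a})$ is then feasible and has smaller total variation than $\bm{x}$ for small $t>0$. Moreover, $\bm{a}-\bm{b}$ violates (i) with $\K=\{1,\ldots,K\}$.

Adding rows to $A$ only makes $\bm{b}$ harder to find, so assume $M=\lfloor\sqrt{NK}/5\rfloor$. Put $L=\lceil\sqrt{N/K}\rceil$. Then $2ML\le\frac25(N+\sqrt{NK})\le\frac23N\le N-K$, so there are $2M$ disjoint intervals of length $L$ in $\{K+1,\ldots,N\}$. Let $B$ have their indicator vectors, divided by $\sqrt L$, as columns. These columns and $\bm{a}/\sqrt K$ are orthonormal. Hence $G=AB$ and $\bm{h}=A\bm{a}/\sqrt K$ are Gaussian and independent.

Choose an orthogonal matrix $Q$, depending only on $\bm{h}$, with $Q\bm{h}=\|\bm{h}\|_2\bm{e}_1$. Then $QG$ is Gaussian and independent of $\bm{h}$. Let $\bm{r}$ be the component of its first row orthogonal to its other $M-1$ rows. The vector $\bm{c}=\|\bm{h}\|_2\,\bm{r}/\|\bm{r}\|_2^2$ solves $G\bm{c}=\bm{h}$. Its squared length is $X/Y$, where $X=\|\bm{h}\|_2^2$ and $Y=\|\bm{r}\|_2^2$ are independent chi-square variables with $M$ and $M+1$ degrees of freedom.

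Now $\bm{b}=\sqrt K\,B\bm{c}$ satisfies $A\bm{b}=A\bm{a}$. Each column of $B$ has total variation at most $2/\sqrt L$, and $2M/L\le2K/5$, so
$$
\|D\bm{b}\|_1\le2\sqrt{K/L}\,\|\bm{c}\|_1\le2\sqrt{2MK/L}\,\|\bm{c}\|_2\le2K\sqrt{\frac{2X}{5Y}}.
$$
If $X<7Y/5$, this is less than $3K/2\le2K-1$. Finally,
$$
P(X\ge7Y/5)\le Ee^{X/14-Y/10}\le\left(\tfrac67\cdot\tfrac65\right)^{-M/2}\le e^{-M/72}\le2e^{-\sqrt{NK}/360}.\qedhere
$$
\end{proof}

\section{Extension to Multidimensional Signals}\label{sec:multi}
In this section, signals $\bm{X}$ are indexed by the grid $\{1,\ldots,N\}^d$, and $D\bm{X}$ lists the differences across all edges of the grid. The conclusion of the arXiv version of \cite{CX} conjectures that the recoverable sparsity grows in proportion to $N^d$ when $M$ does. This follows from the one-dimensional case.

\begin{theorem}
Let $1\le K\le N^d/d$, and let $A$ be an $M\times N^d$ Gaussian matrix with $M\ge160\sqrt{dKN^d}$. With probability at least $1-e^{-M/32}$, every $\bm{X}$ whose gradient has at most $K$ nonzero entries is the unique minimizer of $\|D\,\cdot\,\|_1$ among signals with the same measurements.
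\end{theorem}

\begin{proof}
Order the grid points along a back-and-forth path that visits each of them once. The total variation of $\bm{Z}$ along this path is at most $\|D\bm{Z}\|_1$. So Theorem \ref{thm:nolog}, with $N^d$ and $dK$ in place of $N$ and $K$, gives \eqref{eq:cond} for the grid gradient with $dK$ in place of $K$. Since $\|D\bm{Z}\|_2\le2\sqrt d\,\|\bm{Z}\|_2$, inequality \eqref{eq:CS} also holds for $|\K|\le K$ with $\sqrt{dK}$ in place of $\sqrt K$. The proof of Theorem \ref{thm:cond} now applies.
\end{proof}

In particular, for $0<\alpha<1$, any $M\ge\alpha N^d$ allows $K=\lfloor\alpha^2N^d/(160^2d)\rfloor$.

\section{Conclusion}\label{sec:conclusion}
We have derived the one-dimensional recovery and stability guarantees of Cai and Xu from a rounding identity and a union bound. Theorems \ref{thm:nolog} and \ref{thm:lower} further place the number of Gaussian measurements needed for uniform recovery between $\frac15\sqrt{NK}$ and $160\sqrt{NK}$, for $2\le K\le N/3$ and large $N$.

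We have not reproved two other results of \cite{CX}: the numerical thresholds from the Grassmann angle framework, and the multidimensional bounds of order $K$ times a power of $\ln N$, which are much stronger than Section \ref{sec:multi} for small $K$. It would be interesting to know whether rounding also gives the latter.

\end{document}
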